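\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\PR}{\mathbb P}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\sG}{\mathsf G}
\newcommand{\sF}{\mathsf F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}

\title{UST branches, parabolic monodromy, and the two-point functions of SLE(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the probability that a boundary-to-boundary branch of the uniform spanning tree (UST) passes through two given edges in the bulk, and the probability that it separates two given points. On planar networks, both are given by finite Pfaffian formulas. In the scaling limit we obtain the two-point Green's function and the two-point left-passage probabilities of chordal $\SLE(2)$, in terms of Fredholm determinants of explicit matrices. The formulas come from twisting the Laplacian by an $\mathrm{SL}_2(\mathbb Z)$ connection that is parabolic at both points and at the boundary. This connection gives the same weight to all windings of the branch about the two points, and it cancels all unwanted configurations.
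\end{abstract}

\maketitle

\section{Introduction}

A boundary-to-boundary branch of the planar uniform spanning tree (UST) is a chordal loop-erased random walk, and its scaling limit is $\SLE(2)$ \cite{Sch00,LSW04,Zha08}. Probabilities attached to this curve are expected to be correlation functions of a conformal field theory with central charge $-2$, and a recurring aim has been to compute them. For marked points on the boundary this has been achieved. Connectivity and boundary-visit probabilities are combinations of Fomin determinants \cite{Fom01,KW11,KKP20}, and Karrila \cite{Kar20} showed that the limits of these determinants govern the scaling limits of the branches. The main result of this article, Theorem~\ref{thm:main}, gives exact formulas for two marked points in the bulk.

The known bulk formulas for the branch concern a single point. They are Schramm's left-passage formula \cite{Sch01}, the edge probabilities of Kenyon and Wilson \cite{KW15}, and the asymptotics of Kenyon \cite{Ken00}, Lawler \cite{Law14} and Bene\v s, Lawler and Viklund \cite{BLV16}. The two-point Green's function of SLE is the basic input in the theory of the natural parametrization. It is known to exist and to be continuous \cite{LWe13,LR15,RZ18}, but to our knowledge no formula for it has been found at $\kappa=2$. A two-point left-passage formula is known at $\kappa=8/3$, where conformal restriction is available \cite{SC09,BJV13}.

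Determinantal methods meet an obstruction at two points. The one-point formula uses a Laplacian with monodromy $-1$ next to the marked edge. With two such monodromies, the two orders of visiting the edges appear with opposite signs. Their sum can be recovered only together with configurations in which a separate cycle passes through both edges. We remove the obstruction with non-commuting monodromies, chosen so that their product has trace $-2$. A short matrix identity (Lemma~\ref{lem:algebra}) then shows that every path through both edges has the same weight. The result is an exact identity on planar networks, Theorem~\ref{thm:discrete}. Its scaling limit involves only kernels evaluated at macroscopically distant points, and it can be computed by separation of variables.

The Pfaffian of an $\mathrm{SL}_2$-twisted Laplacian is due to Kenyon \cite{Ken11}. Dub\'edat \cite{Dub19} and Basok and Chelkak \cite{BC21} used unipotent monodromies to study double dimers. Attaching monodromy eigenvectors to punctures is an idea from the work of Fock and Goncharov \cite{FG06}. What is new here is the choice of connection and the resulting formulas. The argument uses that a twice-punctured disc is a pair of pants. It gives no formula for three or more bulk points, nor for $\kappa\ne2$.

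\subsection*{Organization}
Section~\ref{sec:setup} states the results. Section~\ref{sec:comb} proves the combinatorial identity, Section~\ref{sec:conv} finds the limits of the quantities appearing in it, and Section~\ref{sec:proof} proves the main theorem. A Brownian loop computation and a moment bound are deferred to Appendices~\ref{app:loop} and~\ref{app:moment}.

\section{Setup and statement}\label{sec:setup}

\subsection{The branch}

Consider a finite graph embedded in a closed disc, with conductances $c_{xy}>0$. The vertices on the boundary circle are wired together, and $V$ is the set of the other vertices. Let $(\Delta f)(x)=\sum_y c_{xy}(f(x)-f(y))$, acting on functions that vanish off $V$. Write $\sG=\Delta^{-1}$, and let $\Delta_U$ be the submatrix indexed by $U\subset V$.

Let $a,b$ be boundary edges with distinct boundary endpoints and with interior endpoints $a^\circ,b^\circ$. In the weighted spanning tree, the branch from $a^\circ$ reaches the boundary via $b$ with probability $c_b\sG(a^\circ,b^\circ)$, which we assume to be positive. Condition on this event, and let $\gamma$ be the branch with the edge $a$ added. For a simple path $\eta\subset V$ from $a^\circ$ to $b^\circ$, the matrix-tree theorem gives
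\begin{equation}\label{eq:law}
\PR[\gamma=\eta]=\frac{c(\eta)\det\Delta_{V\setminus\eta}}{\det\Delta\cdot \sG(a^\circ,b^\circ)},
\end{equation}
where $c(\eta)$ is the product of the conductances along $\eta$. We regard $\eta$, extended by $a$ and $b$, as a crosscut of the disc.

\subsection{The twisted Laplacian}

Let the \emph{punctures} $z_1,z_2$ be points in two faces, and let $e_j$ be an oriented interior edge of the face of $z_j$, with $e_1\neq e_2$. Let the \emph{zippers} $\zeta_1,\zeta_2$ be disjoint simple arcs from $z_1,z_2$ to the boundary circle. We assume that they avoid the vertices and the edges $a,b$, and that together they cross each edge at most once. We also assume that neither zipper enters the face of the other puncture.

Picture the zippers as two pieces of the horizontal diameter, with $\zeta_1$ on the left. They split the circle into an upper and a lower arc. For $p\in\{a,b\}$, put $s_p=+1$ if $p$ ends on the upper arc and $s_p=-1$ otherwise. Let
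\[
v_p=\begin{pmatrix}1\\-s_p\end{pmatrix},\qquad
N_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
N_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad J=N_1-N_2 .
\]

Fix $\sigma\in\{+1,-1\}$. Give an oriented edge $(x,y)$ the matrix $\rho_{xy}=\sigma(1+2N_j)$ if it crosses $\zeta_j$ upward, $\sigma(1-2N_j)$ if it crosses downward, and the identity otherwise. Then multiply the matrix of $e_j$ by $1+u_jN_j$, and that of its reversal by $1-u_jN_j$, where $u_1,u_2$ are variables. On $\mathbb C^2$-valued functions, define
\[
(\Delta^\rho f)(x)=\sum_y c_{xy}\big(f(x)-\rho_{xy}f(y)\big),\qquad \sG^\rho=(\Delta^\rho)^{-1}.
\]
Since $\rho_{yx}=\rho_{xy}^{-1}\in\mathrm{SL}_2$, the matrix with blocks $J\Delta^\rho(x,y)$, $x,y\in U$, is antisymmetric. Let $D_U$ be its Pfaffian. For the trivial connection, $D_U=\det\Delta_U$. Define the polynomial
\[
\sF^\sigma(u_1,u_2)=D_V\cdot\det\big(v_a,\ \sG^\rho(a^\circ,b^\circ)\,v_b\big).
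\]

\begin{thm}[Two-point functions on a planar network]\label{thm:discrete}
In this setup,
\[
\PR[\gamma\text{ separates }z_1\text{ from }z_2]=\frac{|\sF^+(0,0)|}{2\det\Delta\cdot\sG(a^\circ,b^\circ)},
\qquad
\PR[e_1,e_2\in\gamma]=\frac{|\partial_{u_1}\partial_{u_2}\sF^-(0,0)|}{\det\Delta\cdot\sG(a^\circ,b^\circ)}.
\]
In the second formula the edges may be traversed in any order and direction.
\end{thm}

\subsection{SLE Green's functions}

Let $\gamma$ now be chordal $\SLE(2)$ in a simply connected domain $(\Lambda;a,b)$. The limits
\begin{align*}
\fg(z)&=\lim_{\varepsilon\to0}\varepsilon^{-3/4}\,\PR[\operatorname{dist}(z,\gamma)\le\varepsilon],\\
\fg(z_1,z_2)&=\lim_{\varepsilon\to0}\varepsilon^{-3/2}\,\PR[\operatorname{dist}(z_j,\gamma)\le\varepsilon\text{ for }j=1,2]
\end{align*}
exist, and they are continuous and conformally covariant. They are the first and second moment densities of the Minkowski content of $\gamma$ \cite{LR15,RZ18}. For an absolute constant $\hat c$,
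\begin{equation}\label{eq:onept}
\fg(z)=\hat c\; r(z)^{-3/4}\sin^3\Theta(z).
\end{equation}
Here $r(z)$ is the conformal radius of $\Lambda$ at $z$, and $\Theta(z)/\pi$ is the harmonic measure from $z$ of a boundary arc between $a$ and $b$.

\subsection{The explicit functions}\label{sub:explicit}

Let $\phi:\Lambda\to\mathbb H$ be the conformal map with $\phi(z_1)=ik$ and $\phi(z_2)=i$, where $0<k<1$. Thus $-\log k$ is the hyperbolic distance between the two points. Put $k'=\sqrt{1-k^2}$, and let $K=K(k)$ and $E=E(k)$ be the complete elliptic integrals. We call $(z_1,z_2)$ \emph{generic} if $\phi(a),\phi(b)\notin\{0,\infty\}$. For $p\in\{a,b\}$, set
\[
\ell=\frac{\pi K(k')}{2K},\qquad s_p=\operatorname{sign}\phi(p),\qquad
x_p=\frac{\pi}{2K}\int_0^{|\phi(p)|}\frac{d\xi}{\sqrt{(\xi^2+k^2)(\xi^2+1)}}\in(0,\ell).
\]
With $h_+(x)=\sinh^{-2}(x/2)$, $h_-(x)=\cosh^{-2}(x/2)$ and $s=s_as_b$, let
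\begin{equation}\label{eq:K}
\cK^\sigma=\frac1{4\pi}\sum_{j\in\mathbb Z}\Big(h_s(x_a-x_b+2j\ell)+\sigma\,h_{-s}(x_a+x_b+2j\ell)\Big).
\end{equation}

Call an integer $n\ge1$ \emph{Neumann} if $(-1)^{n+1}=\sigma$, and \emph{Dirichlet} otherwise. Put $\psi_n(x)=\cosh nx$ in the first case and $\psi_n(x)=\sinh nx$ in the second. Define a diagonal matrix $S$ and vectors $X(p),Y(p)$ by
\[
S_{nn}=\frac1{n\sinh n\ell},\qquad
X_n(p)=\sqrt{\tfrac2\pi}\,s_p^{\,n+1}\frac{\psi_n(\ell-x_p)}{\sinh n\ell},\qquad
Y_n(p)=\sqrt{\tfrac2\pi}\,s_p^{\,n+1}\frac{\psi_n(x_p)}{\sinh n\ell}.
\]
Let $Q,R$ be the antisymmetric matrices that vanish between indices of the same type, and whose entries for $n$ Neumann and $m$ Dirichlet are
\begin{align*}
Q_{nm}&=\epsilon_{nm}\,\frac{m^2}{n^2-m^2}, & R_{nm}&=0 &&\text{if }\sigma=+1,\\
Q_{nm}&=\epsilon_{nm}\,\frac{nm}{m^2-n^2}, & R_{nm}&=\epsilon_{nm}\,nm &&\text{if }\sigma=-1,
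\end{align*}
where $\epsilon_{nm}=\frac2\pi(-1)^{(n+m-1)/2}$. Form the block matrices and vectors
\[
\mathcal A=\begin{pmatrix}2Q+u_1R&0\\0&2Q+u_2R\end{pmatrix},\quad
\mathcal S=\begin{pmatrix}0&S\\S&0\end{pmatrix},\quad
\alpha=\begin{pmatrix}s_aX(a)\\Y(a)\end{pmatrix},\quad
\beta=\begin{pmatrix}-s_bX(b)\\Y(b)\end{pmatrix},
\]
and set
\begin{equation}\label{eq:F}
\cF^\sigma(u_1,u_2)=\det(1-\mathcal S\mathcal A)^{1/2}\Big[(s_a-s_b)\cK^\sigma+\alpha^{T}\mathcal A(1-\mathcal S\mathcal A)^{-1}\beta\Big].
\end{equation}
The entries of $\mathcal A$ grow polynomially, while those of $\mathcal S,\alpha,\beta$ decay exponentially. Hence $\mathcal S\mathcal A$ is trace class on an exponentially weighted sequence space containing $\beta$. At $u=0$ the determinant equals $\det\big(1-4(S^{1/2}QS^{1/2})^2\big)$, which is at least $1$ by antisymmetry. So $\cF^\sigma$ is analytic near $u=0$.

\subsection{The main result and some consequences}

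For the lattice statement, let $\Lambda$ be bounded by an analytic Jordan curve. Let $V$ be the set of vertices of $\delta\mathbb Z^2$ whose dual square lies in $\Lambda$, restricted to the component of a fixed point. Take unit conductances, and boundary edges converging to $a$ and $b$. Denote the branch by $\gamma_\delta$.

\begin{thm}[Two-point functions of $\SLE(2)$]\label{thm:main}
Let $(z_1,z_2)$ be generic.
\begin{enumerate}
\item[i)] For chordal $\SLE(2)$ in any simply connected domain,
\[
\PR[\gamma\text{ separates }z_1\text{ from }z_2]=\frac{|\cF^+(0,0)|}{2\,\cK^+}.
\]
\item[ii)] The two-point Green's function is
\[
\fg(z_1,z_2)=\frac{\hat c^{\,2}}{\big(r(z_1)r(z_2)\big)^{3/4}}\cdot\frac{\pi^5}{(2k'K)^3}\cdot\frac{|\partial_{u_1}\partial_{u_2}\cF^-(0,0)|}{\cK^+}.
\]
\item[iii)] In the lattice setup, if the edges $e_j$ converge to $z_j$ as $\delta\to0$, then
\[
\frac{\PR[e_1,e_2\in\gamma_\delta]}{\PR[e_1\in\gamma_\delta]\,\PR[e_2\in\gamma_\delta]}\longrightarrow\frac{\fg(z_1,z_2)}{\fg(z_1)\fg(z_2)}.
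\]
\end{enumerate}
\end{thm}

The values at non-generic pairs follow by continuity. Part (i) and the one-point formula of \cite{Sch01} together determine all four joint probabilities of passing to the left or right of $z_1$ and $z_2$. Part (ii) gives the second moments of the natural parametrization. Part (iii) and \cite{BLV16} give $\PR[e_1,e_2\in\gamma_\delta]\sim C\delta^{3/2}\fg(z_1,z_2)$ with an absolute constant $C$.

\begin{remark}
As a check on the constants, let $\ell\to\infty$ with $x_a$ and $x'=\ell-x_b$ fixed. Then $2k'K\to\pi$, and the leading terms are
\[
|\partial_{u_1}\partial_{u_2}\cF^-|\sim|X(a)^TRSR\,Y(b)|\sim\frac{4e^{-\ell}}{\pi^3\cosh^2x_a\cosh^2x'},\qquad
\cK^+\sim\frac4\pi e^{-\ell}\cosh x_a\cosh x'.
\]
Since $\sin\Theta(z_1)\to1/\cosh x_a$ and $\sin\Theta(z_2)\to1/\cosh x'$, part (ii) gives $\fg(z_1,z_2)\sim\fg(z_1)\fg(z_2)$.
\end{remark}

\section{The combinatorial model}\label{sec:comb}

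\subsection{Expansion in simple paths}

For a path $\eta$, let $\rho(\eta)$ be the ordered product of its edge matrices. The following is a form of the expansions in \cite{Ken11,KW15}.

\begin{lem}\label{lem:expansion}
We have $D_V\,\sG^\rho(a^\circ,b^\circ)=\sum_\eta c(\eta)\rho(\eta)D_{V\setminus\eta}$, where $\eta$ runs over the simple paths in $V$ from $a^\circ$ to $b^\circ$.
\end{lem}

\begin{proof}
Both sides are polynomials in the diagonal entries of $\Delta^\rho$, so we may assume that every $\Delta^\rho_U$ is invertible, with inverse $\sG^\rho_U$. The block $\sG^\rho_U(x,x)$ is the product of an antisymmetric $2\times2$ matrix and $J$, so it is scalar. By the Pfaffian cofactor formula it equals $D_{U\setminus x}/D_U$. For $y\ne x$, the Schur complement formula gives
\[
\sG^\rho_U(x,y)=\sG^\rho_U(x,x)\sum_{x'\in U\setminus x}c_{xx'}\rho_{xx'}\,\sG^\rho_{U\setminus x}(x',y).
\]
Iterate this identity. The scalar factors telescope.
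\end{proof}

\begin{lem}\label{lem:triangular}
Suppose that $\eta$ separates the punctures, or contains at least one of $e_1,e_2$. Then $D_{V\setminus\eta}$ does not depend on $u_1,u_2$. If moreover $\sigma=+1$, or $\eta$ contains both edges, then $D_{V\setminus\eta}=\det\Delta_{V\setminus\eta}$.
\end{lem}

\begin{proof}
If $e_j\in\eta$, slit the disc from $z_j$ to $e_j$ inside the face of $z_j$. Each side of $\eta$ is then a disc with at most one puncture, and the Pfaffian factorizes over the two sides.

On a side with no puncture, the connection is gauge equivalent to the trivial one. On a side containing $z_j$, it is gauge equivalent to a connection with a single zipper, by a transformation that commutes with $N_j$ at the endpoints of $e_j$. All edge matrices, including that of $e_j$, then have the form $\pm(1+tN_j)$, with sign $+$ if $\sigma=+1$. Gauge transformations in $\mathrm{SL}_2$ preserve the Pfaffian. Conjugating by $\operatorname{diag}(\lambda,\lambda^{-1})$ and letting $\lambda$ tend to $0$ or $\infty$ removes the nilpotent parts.
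\end{proof}

\subsection{Parabolic monodromy}

The next lemma explains why the winding of the branch plays no role.

\begin{lem}\label{lem:algebra}
Let $M\in\mathrm{SL}_2$ and $Mv=-v$, with $v\neq0$. If $M=(1+2A)(1+2B)$ with $A^2=B^2=0$, then
\[
\det(v,Av)=\det(v,Bv)=\det(v,BAv),
\]
and the common value depends only on $M$ and $v$, not on the factorization.
\end{lem}

\begin{proof}
From $(1+2B)v=-(1-2A)v$ we get $Av=Bv+v$, and hence $BAv=Bv$. This proves the two equalities. Call the common value $\lambda$. In a unimodular basis with first vector $v$,
\[
A=\begin{pmatrix}p&q\\ \lambda&-p\end{pmatrix},\qquad B=\begin{pmatrix}p-1&q'\\ \lambda&1-p\end{pmatrix},\qquad \lambda q=-p^2,\quad \lambda q'=-(p-1)^2 .
\]
The upper right entry of $M$ is $M_{12}=2q+2q'+4pq'+4q(1-p)$. Therefore
\[
-\lambda M_{12}=2p^2+2(p-1)^2+4p(p-1)^2+4p^2(1-p)=2,
\]
so $\lambda=-2/M_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
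For a curve $\xi$ in the punctured disc, let $\rho_0(\xi)$ be the ordered product of the matrices $\sigma(1\pm2N_j)$ at its zipper crossings. It depends only on the homotopy class of $\xi$. The counterclockwise monodromy near $z_j$ is $\sigma(1+2n_j)$, where $n_1=-N_1$ and $n_2=N_2$.

Let $\xi_L$ and $\xi_R$ be the boundary arcs from $a$ to $b$ that lie to the left and to the right of $\gamma$. The boundary monodromy $M=\rho_0(\xi_R\xi_L^{-1})$ equals $(1-2N_1)(1+2N_2)$ if $s_a=1$, and the product in the other order if $s_a=-1$. In both cases, direct computation gives
\[
Mv_a=-v_a,\qquad \det(v_a,N_2v_a)=1 .
\]
So the constant of Lemma~\ref{lem:algebra} for $(M,v_a)$ is $1$. Each zipper matrix exchanges $(1,1)^T$ and $(1,-1)^T$ up to sign when crossed along the boundary. Hence $\rho_0(\xi_L)v_b$ and $\rho_0(\xi_R)v_b$ both equal $\pm v_a$.

By Lemma~\ref{lem:expansion},
\begin{equation}\label{eq:sum}
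\sF^\sigma=\sum_\eta c(\eta)\,\det\big(v_a,\rho(\eta)v_b\big)\,D_{V\setminus\eta}.
\end{equation}
If $\eta$ does not separate the punctures, it is homotopic to $\xi_L$ or $\xi_R$, and so
\begin{equation}\label{eq:zero}
\det\big(v_a,\rho_0(\eta)v_b\big)=0 .
\end{equation}

\emph{The first formula.} Take $\sigma=+1$ and $u=0$. If $\eta$ separates the punctures, then each of the loops $\xi_R\eta^{-1}$ and $\eta\xi_L^{-1}$ surrounds one puncture counterclockwise. Their monodromies have the form $1+2A$ and $1+2B$ with $A,B$ nilpotent, and their product is $M$. Since $\rho_0(\eta)=(1+2B)\rho_0(\xi_L)$, Lemma~\ref{lem:algebra} gives
\[
\det\big(v_a,\rho_0(\eta)v_b\big)=\pm2,
\]
with a sign independent of $\eta$. By Lemma~\ref{lem:triangular}, $D_{V\setminus\eta}=\det\Delta_{V\setminus\eta}$. Now combine \eqref{eq:law}, \eqref{eq:sum} and \eqref{eq:zero}.

\emph{The second formula.} Take $\sigma=-1$ and consider the coefficient of $u_1u_2$ in \eqref{eq:sum}. The matrix $\rho(\eta)$ involves $u_j$ only if $e_j\in\eta$. A path that contains neither edge and does not separate the punctures contributes zero by \eqref{eq:zero}. For every other path, $D_{V\setminus\eta}$ is independent of $u$ by Lemma~\ref{lem:triangular}. So only paths through both edges contribute, and for these $D_{V\setminus\eta}=\det\Delta_{V\setminus\eta}$.

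Let $\eta$ be such a path. Reversing $e_j$ only changes the sign of $u_j$, so we may assume that $z_j$ lies to the left of $e_j$. The coefficient of $u_1u_2$ in $\rho(\eta)$ is obtained from $\rho_0(\eta)$ by an insertion at each $e_j$. One inserts $N_j$ if $\eta$ has $z_j$ on its left, and $-N_j$ if $\eta$ has $z_j$ on its right. In the latter case, push $\eta$ across $z_j$. This multiplies the inserted matrix by the monodromy $-(1\pm2N_j)$, which turns $-N_j$ into $N_j$.

Thus, in all cases, the coefficient is obtained by inserting $N_1$ and $N_2$ into a crosscut $\tilde\eta$ that has both punctures on its left. This crosscut is homotopic to $\xi_R$. Let $B$ and $A$ be the matrices $n_j$ of the first and the second visited puncture, transported back to $a$ along $\tilde\eta$. The coefficient is then $-BA\,\rho_0(\xi_R)$.

Consider the two loops that follow $\tilde\eta$ to a puncture, go around it counterclockwise and return. Their product, with the second visited puncture taken first, is homotopic to $\xi_R\xi_L^{-1}$. Hence $M=(1+2A)(1+2B)$, and Lemma~\ref{lem:algebra} gives $\det(v_a,BAv_a)=1$. So every path through both edges contributes $\pm c(\eta)\det\Delta_{V\setminus\eta}$, with one common sign. Compare with \eqref{eq:law}.
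\end{proof}

\subsection{Reduction to scalar kernels}

Let $\Delta^\sigma$ be the scalar Laplacian in which the off-diagonal entries of edges crossing a zipper are multiplied by $\sigma$. It is positive definite, and we denote its inverse by $\sG^\sigma$. Then
\[
\Delta^\rho=\Delta^\sigma\otimes1-A_1\otimes N_1-A_2\otimes N_2,
\]
where $A_j$ is the antisymmetric form
\begin{equation}\label{eq:A}
A_j(f,g)=2\sum_{(x,y)\text{ upward across }\zeta_j}c_{xy}\big(f(x)\,\sigma g(y)-\sigma f(y)\,g(x)\big)+u_jq_j(f,g).
\end{equation}
Here $q_j(f,g)=\pm c_{xy}(f(x)g(y)-f(y)g(x))$ for $e_j=(x,y)$.

Since $N_j^2=0$, the forms $A_1$ and $A_2$ alternate in the Neumann series of $\sG^\rho$. The words starting and ending with $A_1$ give the entry $(1,2)$, the words starting with $A_1$ and ending with $A_2$ give the entry $(1,1)$, and so on. For a $2\times2$ matrix $Z$,
\[
\det(v_a,Zv_b)=s_aZ_{11}-s_bZ_{22}+Z_{21}-s_as_bZ_{12}.
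\]
Also $D_V^2=(\det\Delta^\sigma)^2\det(1-\sG^\sigma A_1\sG^\sigma A_2)$. These facts give the following identity of rational functions:
\begin{equation}\label{eq:scalar}
\frac{\sF^\sigma}{\det\Delta^\sigma}=\pm\det(1-\mathsf S\mathsf A)^{1/2}\Big[(s_a-s_b)\sG^\sigma(a^\circ,b^\circ)+\mathsf a^T\mathsf A(1-\mathsf S\mathsf A)^{-1}\mathsf b\Big].
\end{equation}
Here $\mathsf A=\operatorname{diag}(A_1,A_2)$, and $\mathsf S$ has zero diagonal blocks and off-diagonal blocks $\sG^\sigma$. The vectors are
\[
\mathsf a=\big(s_a\sG^\sigma(\cdot,a^\circ),\ \sG^\sigma(\cdot,a^\circ)\big),\qquad
\mathsf b=\big(-s_b\sG^\sigma(\cdot,b^\circ),\ \sG^\sigma(\cdot,b^\circ)\big).
\]
Note that $\sG^\sigma$ is never evaluated at two points of the same zipper.

Finally, let $\Delta^{(j)}$ and $\sG^{(j)}$ be the scalar operators with the sign $-1$ on $\zeta_j$ alone. The above proof, with a single puncture and zipper matrix $-1$, recovers the known one-point formula \cite{Law14,BLV16}:
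\begin{equation}\label{eq:one}
\PR[e_j\in\gamma]=\frac{\det\Delta^{(j)}}{\det\Delta}\cdot\frac{\big|q_j\big(\sG^{(j)}(\cdot,a^\circ),\sG^{(j)}(\cdot,b^\circ)\big)\big|}{\sG(a^\circ,b^\circ)} .
\end{equation}

\section{Observable convergence results}\label{sec:conv}

We work in the lattice setup of Theorem~\ref{thm:main}. The continuous zippers are the geodesic rays $\phi^{-1}((0,ik])$ and $\phi^{-1}([i,i\infty))$. The upper arc is the one on which $\phi>0$; the statement of Theorem~\ref{thm:discrete} is unaffected by reflecting the picture. The discrete punctures are centres of faces adjacent to $e_1$ and $e_2$. The discrete zippers are dual paths that stay within $O(\delta)$ of the rays and have $O(1)$ edges in each ball of radius $\delta$.

A lattice function is \emph{$\sigma$-harmonic} where $\Delta^\sigma$ annihilates it. A continuous $\sigma$-harmonic function is harmonic off the zippers, continues harmonically across them after multiplication by $\sigma$, and is bounded near the punctures.

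\subsection{The continuous kernels}\label{sub:kernels}

The map
\[
w(z)=x+it=\frac\pi{2K}\int_0^{\phi(z)}\frac{d\xi}{\sqrt{(\xi^2+k^2)(\xi^2+1)}}
\]
sends $\Lambda$, slit along the zippers, onto the rectangle $(0,\ell)\times(0,\pi)$. The upper arc goes to $t=0$ and the lower arc to $t=\pi$. The marked points have abscissas $x_a$ and $x_b$. The zippers become the vertical sides, with their two banks glued by $t\leftrightarrow\pi-t$. The punctures become the midpoints of these sides. Near them, $|w(z)-w(z_j)|^2\sim J_j|z-z_j|$, and the formula for $w'$ gives
\begin{equation}\label{eq:J}
J_j\,r(z_j)=\Big(\frac\pi{k'K}\Big)^2 .
\end{equation}

Put $\Psi_n(x,t)=\sqrt{2/\pi}\,\psi_n(x)\sin nt$. These are the separated solutions with $\Psi_n(-x,\pi-t)=\sigma\Psi_n(x,t)$, which is the gluing condition on the left side. The $\sigma$-harmonic Green's function of $-\Delta$ is therefore
\begin{equation}\label{eq:series}
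\mathcal G^\sigma\big((x,t),(x',t')\big)=\sum_{n\ge1}S_{nn}\,\Psi_n(x,t)\,\Psi_n(\ell-x',t'),\qquad x<x'.
\end{equation}
Its inward normal derivative at $p\in\{a,b\}$, in the coordinate $w$, is the Poisson kernel
\begin{equation}\label{eq:P}
\cP^\sigma_p=\begin{cases}\sum_nX_n(p)\,\Psi_n(x,t),&x<x_p,\\[2pt] \sum_nY_n(p)\,\Psi_n(\ell-x,t),&x>x_p.\end{cases}
\end{equation}
The boundary-to-boundary kernel of a strip of width $\pi$ is $h_\pm/4\pi$, for points on the same side or on opposite sides respectively. By the method of images, the normal derivative of $\cP_a^\sigma$ at $b$ is the quantity $\cK^\sigma$ of \eqref{eq:K}.

Near the left side, define the forms
\[
\mathcal Q(f,g)=\int_0^{\pi/2}(f\,\partial_xg-g\,\partial_xf)(0,t)\,dt,\qquad
\mathcal R(f,g)=(\partial_tf\,\partial_xg-\partial_xf\,\partial_tg)(0,\tfrac\pi2).
\]
Define them near the right side by replacing $x$ with $\ell-x$. On both sides, $\mathcal Q$ is the upward flux of $f\nabla g-g\nabla f$ through the zipper. Elementary integration gives
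\begin{equation}\label{eq:QR}
\mathcal Q(\Psi_n,\Psi_m)=Q_{nm},\qquad\mathcal R(\Psi_n,\Psi_m)=R_{nm}.
\end{equation}

If $\sigma=-1$, a $\sigma$-harmonic function has an expansion
\[
f=\operatorname{Re}\big(c_f(z-z_j)^{1/2}\big)+O(|z-z_j|^{3/2})
\]
at each puncture. In these terms, $\operatorname{Im}(\bar c_fc_g)=\pm J_j\mathcal R(f,g)$.

\subsection{Convergence of discrete harmonic objects}

We use the following boundary result; see \cite[Corollary~3.8]{CW21} and \cite[Appendix~A]{Kar20}.

\medskip
\noindent\textbf{(R)} \emph{Let simply connected lattice domains converge in the Carath\'eodory sense, and let $y_\delta$ be the interior endpoints of boundary edges converging to a prime end $p$. Let $f_\delta$ and $h_\delta\ge0$ be discrete harmonic and uniformly bounded near $p$, and vanish on the boundary there. Suppose that they converge to $f$ and $h\not\equiv0$. Then $f_\delta(y_\delta)/h_\delta(y_\delta)$ converges to the ratio of the normal derivatives of $f$ and $h$ at $p$, taken in a conformal chart.}
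\medskip

The result is stated in the references for $f_\delta\ge0$. The signed case follows by adding a multiple of the harmonic measure of the complement of a neighbourhood of $p$. Comparison with this harmonic measure also gives $|f_\delta(y_\delta)|\le Ch_\delta(y_\delta)\sup|f_\delta|$.

Fix $o\in\Lambda$ off the zippers, and put $\nu_p=\sG(o,p^\circ)/\cP^+_p(o)$ for $p\in\{a,b\}$. Here $o$ also denotes the nearest vertex.

\begin{lem}\label{lem:kernels}
As $\delta\to0$,
\[
\sG^\sigma\to\mathcal G^\sigma,\qquad \sG^\sigma(\cdot,p^\circ)/\nu_p\to\cP_p^\sigma,\qquad \sG^\sigma(a^\circ,b^\circ)/(\nu_a\nu_b)\to\cK^\sigma .
\]
The first two convergences hold together with discrete gradients, locally uniformly away from the poles, the punctures and the boundary. The functions are uniformly bounded away from their poles. The same statements hold with a single puncture.
\end{lem}

\begin{proof}
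For $\sigma=+1$ the first convergence is classical. For $\sigma=-1$, the walk expansion gives $|\sG^-|\le\sG$. Near the pole, after a local change of signs, $\sG^--\sG$ is harmonic and bounded. So any subsequential limit of $\sG^-$ is $\sigma$-harmonic, vanishes on the boundary, and has the same logarithmic pole as $\mathcal G^+$. The difference of two such functions has a bounded subharmonic modulus with zero boundary values, so it vanishes. This identifies the limit.

The second convergence and the accompanying bound follow from (R), with $f_\delta=\sG^\sigma(x,\cdot)$ and $h_\delta=\sG(o,\cdot)$. Applying (R) once more, at the other marked point, gives the third. Gradients of discrete harmonic functions converge whenever the functions do.
\end{proof}

The behaviour at a branch point is known in several forms \cite{CHI15,BLV16}. We include the short argument for the form that we need.

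\begin{lem}\label{lem:branch}
Let $\sigma=-1$. There are numbers $\vartheta_\delta>0$, the same for both punctures, with the following property. Let $f_\delta,g_\delta$ be $\sigma$-harmonic and bounded by $1$ in a fixed disc about a discrete puncture $z$. Then $|f_\delta(x)|\le C|x-z|^{1/2}$, and $|f_\delta|\le C\vartheta_\delta$ at the corners of the face of $z$. If $f_\delta\to f$ and $g_\delta\to g$, then
\[
q_j(f_\delta,g_\delta)=\pm\frac{\vartheta_\delta^2}{\sqrt2}\Big(\operatorname{Im}(\bar c_fc_g)+o(1)\Big),
\]
with a sign that does not depend on the functions.
\end{lem}

\begin{proof}
View $f_\delta$ as an odd function on the double cover branched at $z$. Fix a corner $y$ of the face, and take the diagonal line through $z$ that avoids $y$. Split $f_\delta$ into its even and odd parts under a lift of the reflection in this line. One part vanishes on one half of the line, and the other part on the other half. So each part is an ordinary harmonic function in a slit disc, vanishing on the slit. The Beurling estimate gives the first bound.

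The vertex $y$ is adjacent to the tips of both slits. Apply (R) to each part, with $h_\delta$ the harmonic measure of the outer circle in the corresponding slit disc. By lattice symmetry, $h_\delta(y)$ is the same for both slits, all corners and both punctures. Hence, for a constant multiple $\vartheta_\delta$ of $h_\delta(y)$, we have $|f_\delta(y)|\le C\vartheta_\delta$ and
\[
f_\delta(y)=\vartheta_\delta\Big(\operatorname{Re}\big(c_f\,e^{i\arg(y-z)/2}\big)+o(1)\Big).
\]
The endpoints of $e_j$ are corners whose arguments differ by $\pi/2$. This gives the last claim, with the factor $\sin(\pi/4)$.
\end{proof}

\subsection{Convergence of the Pfaffians}

\begin{proposition}\label{prop:pf}
As $\delta\to0$,
\[
\frac{|\sF^+(0,0)|}{\nu_a\nu_b\det\Delta}\to|\cF^+(0,0)|,\qquad
\frac{2\,|\partial_{u_1}\partial_{u_2}\sF^-(0,0)|}{\vartheta_\delta^4\,\nu_a\nu_b\det\Delta^-}\to J_1J_2\,|\partial_{u_1}\partial_{u_2}\cF^-(0,0)| .
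\]
\end{proposition}

\begin{proof}
If $\sigma=+1$, set $u=0$. If $\sigma=-1$, replace $u_j$ by $\pm\sqrt2\,u_j/(\vartheta_\delta^2J_j)$, with the sign chosen so that the last term of \eqref{eq:A} tends to $u_j\mathcal R$. Let $\Omega_1,\Omega_2$ be neighbourhoods of the zippers, with closures disjoint from each other and from $a,b$. In \eqref{eq:scalar}, the form $A_j$ is applied only to functions that are $\sigma$-harmonic in $\Omega_j$ and vanish on the boundary.

We first bound $A_j$ on such functions. For an edge $(x,y)$ crossing $\zeta_j$, let $d$ be $\delta$ plus its distance to $\partial\Lambda$ if $\sigma=+1$. If $\sigma=-1$, use the distance to $\partial\Lambda\cup\{z_j\}$ instead. Define
\[
Lf=d^{-1/2}f(x),\qquad L'f=d^{1/2}\,\frac{\sigma f(y)-f(x)}{\delta}.
\]
The Beurling estimate, Lemma~\ref{lem:branch} and the discrete gradient estimate give $|Lf|+|L'f|\le C\sup_{\Omega_j}|f|$. The edge contributes $2\delta\,(Lf\cdot L'g-L'f\cdot Lg)$ to $A_j(f,g)$. The $u_j$ term has the same shape, with weight $O(u_j)$ and with the bounded functionals $f(x)/\vartheta_\delta$ and $f(y)/\vartheta_\delta$.

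Apply these bounds in each variable to $\sG^\sigma$ on $\Omega_1\times\Omega_2$, and to the functions $\sG^\sigma(\cdot,p^\circ)/\nu_p$. Then $\mathsf S\mathsf A$ is represented as an integral operator with uniformly bounded kernel, on a measure space of uniformly bounded mass. By Hadamard's inequality, the Fredholm series of
\[
\det(1-\mathsf S\mathsf A)\qquad\text{and}\qquad \det(1-\mathsf S\mathsf A)\,\frac{\mathsf a^T\mathsf A(1-\mathsf S\mathsf A)^{-1}\mathsf b}{\nu_a\nu_b}
\]
are dominated by convergent series, uniformly in $\delta$ and locally uniformly in $u\in\mathbb C^2$.

It remains to pass to the limit term by term. The terms are polynomials in the quantities $\operatorname{tr}(\mathsf S\mathsf A)^n$ and $\mathsf a^T\mathsf A(\mathsf S\mathsf A)^n\mathsf b/(\nu_a\nu_b)$. The sum in \eqref{eq:A} is a Riemann sum for $2\mathcal Q$, and by the above bounds its two ends are negligible. By Lemmas~\ref{lem:kernels} and~\ref{lem:branch}, these quantities therefore converge to the same expressions with $\sG^\sigma$, $\sG^\sigma(\cdot,p^\circ)/\nu_p$ and $A_j$ replaced by $\mathcal G^\sigma$, $\cP^\sigma_p$ and $2\mathcal Q+u_j\mathcal R$. Inserting \eqref{eq:series}, \eqref{eq:P} and \eqref{eq:QR} identifies the limits as $\operatorname{tr}(\mathcal S\mathcal A)^n$ and $\alpha^T\mathcal A(\mathcal S\mathcal A)^n\beta$.

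The limiting determinant is nonzero at $u=0$. Hence \eqref{eq:scalar}, divided by $\nu_a\nu_b$, converges up to sign to \eqref{eq:F}, uniformly near $u=0$. The derivatives converge by Cauchy's formula.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By conformal covariance, it suffices to treat a domain with analytic boundary. We use the theorem of Lawler and Viklund \cite{LV21}. It states that, for an absolute constant $c_*$, the curve $\gamma_\delta$ with each edge traversed in time $c_*\delta^{5/4}$ converges in law to $\SLE(2)$ parametrized by Minkowski content.

\subsection{The separation probability}

The limit curve is a crosscut that almost surely avoids $z_1$ and $z_2$. So the separation probabilities converge. Part (i) now follows from Theorem~\ref{thm:discrete}, Lemma~\ref{lem:kernels} and Proposition~\ref{prop:pf}.

\subsection{The lattice two-point function}

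In the unit disc punctured at $0$, the Poisson kernel for $\sigma=-1$ at $e^{i\theta}$ is
\[
\frac1\pi\sum_{n\in\{1/2,\,3/2,\dots\}}|z|^n\cos n(\arg z-\theta).
\]
Its leading coefficient is $e^{-i\theta/2}/\pi$. For two boundary points at angular distance $2\Theta$, we thus have $|\operatorname{Im}(\bar c_fc_g)|=\pi^{-2}\sin\Theta$. The untwisted boundary kernel between them is $1/(4\pi\sin^2\Theta)$. By conformal covariance, \eqref{eq:one} and Lemmas~\ref{lem:kernels} and~\ref{lem:branch} give
\[
\PR[e_j\in\gamma_\delta]=\frac{\det\Delta^{(j)}}{\det\Delta}\cdot\frac{\vartheta_\delta^2}{\sqrt2}\left(\frac{4\sin^3\Theta(z_j)}{\pi\,r(z_j)}+o(1)\right).
\]
Theorem~\ref{thm:discrete} and Proposition~\ref{prop:pf} give
\[
\PR[e_1,e_2\in\gamma_\delta]=\frac{\det\Delta^-}{\det\Delta}\cdot\frac{\vartheta_\delta^4}2\left(J_1J_2\frac{|\partial_{u_1}\partial_{u_2}\cF^-(0,0)|}{\cK^+}+o(1)\right).
\]

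Expanding each $\log\det$ in loops gives
\[
\frac{\det\Delta^-\,\det\Delta}{\det\Delta^{(1)}\det\Delta^{(2)}}=e^{-4\mathfrak m_\delta},
\]
where $\mathfrak m_\delta$ is the random walk loop measure of the loops in $V$ that have odd winding about both punctures. Such loops have diameter bounded below. By the coupling of \cite{LT07}, $\mathfrak m_\delta$ converges to the corresponding Brownian loop measure $\mathfrak m$. Lemma~\ref{lem:loop} shows that $e^{-4\mathfrak m}=2k'K/\pi$.

The factors $\vartheta_\delta$ cancel in the ratio of probabilities. Using \eqref{eq:J}, we find that the ratio in part (iii) converges to
\begin{equation}\label{eq:H}
H(z_1,z_2):=\frac{\pi^5}{(2k'K)^3}\cdot\frac{|\partial_{u_1}\partial_{u_2}\cF^-(0,0)|}{\cK^+\sin^3\Theta(z_1)\sin^3\Theta(z_2)} .
\end{equation}
The converging edges were arbitrary, so the convergence is locally uniform on the set of generic pairs.

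\subsection{Identification with the SLE Green's function}

Let $\mu_\delta$ put mass $c_*\delta^{5/4}$ at the midpoint of each edge of $\gamma_\delta$. By \cite{LV21}, $\mu_\delta$ converges in law to the Minkowski content measure $\mu$ of $\SLE(2)$. By Lemma~\ref{lem:moment}, its moments on compact subsets of $\Lambda$ converge too.

Let $f_1,f_2$ be continuous functions supported in small discs about the two points of a generic pair. Convergence of first moments shows that $\mathbb E\mu_\delta$ tends to $\fg(z)\,d^2z$. By the uniform convergence to \eqref{eq:H},
\[
\mathbb E[\mu_\delta(f_1)\mu_\delta(f_2)]\longrightarrow\iint f_1(z)f_2(z')\,\fg(z)\fg(z')H(z,z')\,d^2z\,d^2z' .
\]
By convergence of second moments, the same limit equals
\[
\mathbb E[\mu(f_1)\mu(f_2)]=\iint f_1(z)f_2(z')\,\fg(z,z')\,d^2z\,d^2z'.
\]
Both densities are continuous, so $\fg(z_1,z_2)=\fg(z_1)\fg(z_2)H(z_1,z_2)$. This proves part (iii), and part (ii) follows from \eqref{eq:onept}. \qed

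\appendix

\section{Brownian loops with odd winding about two points}\label{app:loop}

The quantity below is a two-point function of twist fields, of the type studied in \cite{GC06}. We derive the value that we need from the bubble decomposition of \cite{LW04}.

\begin{lem}\label{lem:loop}
Let $\mathfrak m$ be the Brownian loop measure of the loops in $\Lambda$ with odd winding about both $z_1$ and $z_2$. Then $e^{-4\mathfrak m}=2k'K/\pi$.
\end{lem}

\begin{proof}
By conformal invariance, $\mathfrak m$ is a function of $k$. Take $\Lambda=\mathbb H$ and $z_j=iy_j$, with $k=y_1/y_2$. Grow a vertical slit from $0$, of half-plane capacity $2\tau$, and map it out. Then $\dot y_j=-2/y_j$, so that $\dot k=-2kk'^2/y_1^2$.

By \cite{LW04}, $-\dot{\mathfrak m}$ is twice the Brownian bubble measure at $0$ of the bubbles with odd winding about both points. The bubble measure is $\pi$ times the limit of the excursion measure as its two endpoints tend to $0$. Write $\sigma_j=\pm1$ for the parity of the winding about $z_j$. Then
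\[
4\cdot\mathbf 1\{\text{both odd}\}=(1-\sigma_1)+(1-\sigma_2)-(1-\sigma_1\sigma_2).
\]

With one puncture, the twisted boundary kernel is $\cos\Theta$ times the untwisted one, as follows from the disc series in Section~\ref{sec:proof}. For endpoints at distance $\varepsilon$ near $0$, the untwisted kernel is $1/(\pi\varepsilon^2)$ and $\Theta\sim\varepsilon/y_j$. So the bubble integral of $1-\sigma_j$ is $1/(2y_j^2)$.

With two punctures, use \eqref{eq:K} with $s=1$ and $x_a,x_b\to0$, together with $|w'(0)|=\pi/(2Ky_1)$. The bubble integral of $1-\sigma_1\sigma_2$ is then
\[
\frac1{2y_1^2}\Big(\frac\pi{2K}\Big)^2\sum_{j\in\mathbb Z}\frac1{\cosh^2j\ell}=\frac1{2y_1^2}\Big(\frac{2E}K-k'^2\Big).
\]
The equality is the classical sum $\sum_j\cosh^{-2}(j\pi K'/K)=4KE/\pi^2$ \cite{Zuc79}, applied to the Landen-transformed modulus $2\sqrt k/(1+k)$.

Altogether $-\dot{\mathfrak m}=(1-E/K)/(2y_1^2)$, and therefore
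\[
\frac{d\mathfrak m}{dk}=\frac{1-E/K}{4kk'^2}=-\frac14\,\frac d{dk}\log(k'K).
\]
A loop with odd winding about $z_1$ meets the segment from $0$ to $z_1$. So $\mathfrak m\to0$ as the slit reaches $z_1$, that is, as $k\to0$. Since $k'K\to\pi/2$ in this limit, the claim follows.
\end{proof}

\section{A moment bound for the branch}\label{app:moment}

\begin{lem}\label{lem:moment}
For every compact $B\subset\Lambda$, all moments of $\mu_\delta(B)$ are bounded uniformly in small $\delta$.
\end{lem}

\begin{proof}
We may assume that $B$ is a square, and that the concentric squares $B'$ and $B''$ of twice and three times its size lie in $\Lambda$.

We first remove the conditioning. Fix the state of all edges in $B'$, and let $\sG'$ be the Green's function of the network obtained by the corresponding contractions and deletions. Given this state, the branch from $a^\circ$ exits via $b$ with probability $\sG'(a^\circ,b^\circ)$. Let $m$ be the maximum of $\sG'(\cdot,b^\circ)$ on $B'$. The walks on the two networks agree until they hit $B'$, so for $x\notin B'$,
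\[
\sG'(x,b^\circ)\le\sG(x,b^\circ)+m\,\PR_x[\text{hit }B'\text{ before the boundary}].
\]
On $\partial B''$, the hitting probability is at most some $\theta<1$, and $\sG(\cdot,b^\circ)\le C\nu_b$. The maximum principle gives $m\le C\nu_b+\theta m$, so $m\le C\nu_b$. For $x=a^\circ$, the hitting probability is at most $C\nu_a$, because the superharmonic function $\sG(\cdot,o)$ is bounded below on $B'$. By Lemma~\ref{lem:kernels},
\[
\sG'(a^\circ,b^\circ)\le\sG(a^\circ,b^\circ)+C\nu_a\nu_b\le C\,\sG(a^\circ,b^\circ).
\]
Thus the law of the conditioned tree in $B'$ is bounded by a constant times that of the unconditioned tree.

Let $N$ be the number of tree edges in $B$ from whose endpoints two disjoint tree paths lead to $\partial B'$. This number depends only on the tree in $B'$, and it bounds the number of edges of $\gamma_\delta$ in $B$. So it suffices to bound the moments of $\delta^{5/4}N$ for the unconditioned wired tree.

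We follow the finiteness argument of \cite{Sch00}. Run Wilson's algorithm from nested nets of mesh $2^{-j}$, $j=j_0,j_0+1,\dots$, until all vertices are used. Once level $j$ is complete, a walk is stopped with probability bounded below each time it moves a distance $C2^{-j}$. So it moves a distance $2^{-j/2}$ with probability at most $C\exp(-c2^{j/2})$. Take a union bound over all later walks. Except with probability $C\exp(-c2^{j_0/2})$, every vertex is then joined to the boundary or to the branches of level $j_0$ by a tree path of diameter at most $C2^{-j_0/2}$.

Each edge counted by $N$ has a descendant on $\partial B'$. On the above event, for large $j_0$, it therefore lies on one of the at most $C4^{j_0}$ branches of level $j_0$. By \cite{BM10} and the growth estimate of \cite{Law14}, the branch from any given vertex has more than $\lambda\delta^{-5/4}$ edges with probability at most $2e^{-c\lambda}$. Taking $\lambda=2^{j_0}$ gives
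\[
\PR\big[\delta^{5/4}N>C8^{j_0}\big]\le C\exp(-c2^{j_0/2})
\]
for all large $j_0$, uniformly in $\delta$. This bounds all the moments.
\end{proof}

\end{document}
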